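\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ol}{\overline}

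\begin{document}

\title{Reductive quotients as non-archimedean analytic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a complete non-archimedean field of arbitrary characteristic, the analytification of a good quotient by a reductive group is shown to be a categorical quotient of analytic spaces. This answers a question left open by Maculan and raised again by Abe and Yu. It follows that the analytified moduli spaces of semistable sheaves and connections corepresent the analytic moduli problems. In characteristic zero we also obtain a GAGA theorem for equivariant coherent sheaves.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Overview}

\sssec{}
Many moduli spaces are constructed as quotients $Y=X/\!/G$ by a reductive group. Usually $Y$ carries no universal family. What ties it to the moduli problem is a universal property: a morphism out of $Y$ is the same as a $G$-invariant morphism out of $X$.

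Over a non-archimedean field there are natural operations that make sense only on \emph{analytic} families. An example is the Frobenius pullback of $p$-adic connections, which involves summing a Taylor series. To turn such an operation into a morphism defined on an open subset of $Y^\an$, one needs the same universal property in the analytic category.

\sssec{}
This leads to the following question.

\smallskip
\noindent\emph{Is $Y^\an$ the categorical quotient of $X^\an$ by $G^\an$? In particular, does every invariant analytic function on $X^\an$ come from $Y^\an$?}
\smallskip

Over $\mathbb C$ the answer has long been known to be positive. The non-archimedean case was considered by Maculan \cite{Mac} and left open. Abe and Yu met it again for the moduli space of integrable connections, and worked around it by restricting to a Raynaud generic fiber; see \cite[Sect.~1.4]{AY}. We show that the answer is positive, with no restriction on the characteristic of the field or of its residue field.

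\ssec{Statement of the results}

\sssec{}
Let $k$ be a complete non-archimedean field with a non-trivial absolute value, and let $G$ be a reductive group over $k$, not necessarily connected. By a \emph{good quotient} we mean an affine $G$-invariant morphism $\pi:X\to Y$ of $k$-schemes locally of finite type such that $\CO_Y=(\pi_*\CO_X)^G$. The schemes need not be reduced.

Our first result is proved below as Theorem \ref{t:quot}.

\begin{mainthm}\label{t:quot intro}
Let $\pi:X\to Y$ be a good quotient.

\noindent{\em(a)} The map $\CO_{Y^\an}\to(\pi^\an_*\CO_{X^\an})^G$ is an isomorphism.

\noindent{\em(b)} Every $G^\an$-invariant morphism from $X^\an$ to a rigid space factors uniquely through $Y^\an$.
\end{mainthm}

Both assertions survive flat analytic base change, and arbitrary base change if $\operatorname{char}k=0$. They also hold for good Berkovich spaces, where the absolute value may be trivial (Theorem \ref{t:Ber}).

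\sssec{}
The next result gives the universal property expected in \cite{AY}. It is Corollary \ref{c:moduli}, a case of a statement about algebraic stacks (Theorem \ref{t:stack}).

\begin{mainthm}\label{t:moduli intro}
Let $M$ be the moduli space of semistable sheaves, Higgs sheaves or integrable connections with a fixed Hilbert polynomial on a smooth projective variety over $k$. Then $M^\an$ corepresents the functor of analytic families on the category of rigid spaces.
\end{mainthm}

\ssec{From invariant functions to finite sections}

\sssec{}
In positive characteristic the functor of invariants is not exact, so Main Theorem \ref{t:quot intro}(a) does not lend itself to d\'evissage. We prove a stronger statement that does.

Let $B$ be an affinoid algebra. Let $X=\Spec A$ be an affine $B$-scheme of finite type with an action of $G$, and assume that $A^G$ is integral over $B$. The basic example is the base change of a good quotient to an affinoid subset of $Y^\an$.

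Call an analytic section $s$ of an equivariant sheaf \emph{finite} if $g^{-1}s(gx)$ is a finite sum $\sum_j c_j(g)s_j(x)$, with $c_j$ regular functions on $G$ and $s_j$ analytic sections. The following combines Theorems \ref{t:finite} and \ref{t:GAGA} with Corollary \ref{c:inv}.

\begin{mainthm}\label{t:finite intro}\hfill

\noindent{\em(a)} Every finite analytic section of an equivariant coherent sheaf on $X$ is algebraic. In particular, the analytification functor
$$\Coh^G(X)\to\Coh^{G^\an}(X^\an)$$
is fully faithful.

\noindent{\em(b)} If $\operatorname{char}k=0$, this functor is an equivalence.
\end{mainthm}

\begin{rem}
We do not prove (b) in positive characteristic. It plays no role in the other results.
\end{rem}

\ssec{Why is an invariant function algebraic?}

\sssec{}
Over $\mathbb C$, one approximates an invariant holomorphic function by polynomials and averages them over a compact form of $G$. In characteristic $p$ there is in general no averaging operator. We use instead an estimate on the orbits, Proposition \ref{p:move}: there is an integer $N$ such that for every point $x$ one can find $g\in G$ with
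\begin{equation}\label{e:move intro}
\|gx\|\le N\quad\text{and}\quad\|g\|\le(2\|x\|)^N.
\end{equation}
Here $\|\cdot\|$ measures the size of affine coordinates.

\sssec{}
To prove \eqref{e:move intro}, we form the ultraproduct of a sequence of supposed counterexamples. Its bounded elements form a valuation ring that contains the whole field $k$. For such a ring the required statement is a form of semistable reduction, which follows from Haboush's theorem over $k$. Thus no integral model of $X$ or $G$ is needed.

\sssec{}
By \eqref{e:move intro}, a finite analytic function has polynomial growth. If $X$ is reduced, such a function is algebraic, by the Riemann extension theorem and GAGA on a compactification. D\'evissage then gives Main Theorem \ref{t:finite intro}(a), and hence Main Theorem \ref{t:quot intro}(a).

The first inequality in \eqref{e:move intro} also shows that, locally on $Y^\an$, some affinoid subset of $X^\an$ surjects onto the base, points of higher rank included. This supplies the topological half of Main Theorem \ref{t:quot intro}(b).

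\ssec{Relation to earlier work}

\sssec{}
For the complex case, see Snow \cite{Sn}, Neeman \cite{Ne} and Simpson \cite[Sect.~5]{Si}. Simpson deduces the analytic universal property of moduli spaces from that of quotients, and Sect.~\ref{s:moduli} follows the same route.

\sssec{}
The closest non-archimedean work is \cite{Mac}. It establishes the set-theoretic and topological properties of the quotient map of Berkovich spaces, using a non-archimedean version of the theory of Kempf and Ness \cite{KN} that extends work of Burnol \cite{Bu}. The first inequality in \eqref{e:move intro} is a statement of this type. The second is what gives us control of sections of sheaves, and hence of nilpotents.

Abe and Yu \cite{AY} show that, for their moduli spaces, the formation of the quotient commutes with passage to the Raynaud generic fiber. A counterpart of Main Theorem \ref{t:finite intro}(b) for formal completions is due to Geraschenko and Zureick-Brown \cite{GZB}. Our proofs do not use these results.

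\ssec{Organization of the paper}

\sssec{}
Sect.~\ref{s:recoll} lists the known facts on which we rely. The estimate \eqref{e:move intro} is proved in Sect.~\ref{s:move} and applied to finite sections in Sect.~\ref{s:finite}.

\sssec{}
Sects.~\ref{s:quot} and \ref{s:moduli} treat quotients and moduli spaces, respectively. Sect.~\ref{s:GAGA}, which is independent of these two, contains the existence theorem in characteristic zero.

\ssec{Notation and conventions}

\sssec{Groups}
Throughout, $G$ is a smooth affine $k$-group with reductive identity component. All actions on algebras and modules are rational. A \emph{$G$-$A$-module} is a finitely generated $A$-module with a compatible action of $G$.

\sssec{Analytic spaces}
A \emph{rigid space} is an adic space locally of finite type over $\Spa(k,k^\circ)$; no separation axiom is imposed. We abbreviate $\Spa(B,B^\circ)$ to $\Spa B$. A point is \emph{classical} if its residue field is finite over $k$.

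A \emph{geometric point} of a rigid space is a morphism from $\Spa(K,K^+)$, where $K$ is a complete algebraically closed extension of $k$ and $K^+$ is an open and bounded valuation subring. We say that it \emph{represents} the image of the closed point. Every point is represented by a geometric point.

\section{Recollections}\label{s:recoll}

The material collected here is standard.

\ssec{Invariant theory}

\sssec{}\label{sss:inv}
We use the following consequences of geometric reductivity; see \cite{Ha} and \cite[Ch.~1 and its Appendix]{MFK}.

\smallskip
\noindent(I1) If $R\to R'$ is an equivariant surjection of commutative $k$-algebras, then every element of $(R')^G$ has a positive power in the image of $R^G$.

\smallskip
\noindent(I2) If $X\to Y$ is a good quotient and $K\supset k$ is algebraically closed, then $X(K)\to Y(K)$ is surjective. Two points have the same image if and only if the Zariski closures of their orbits meet.

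\smallskip
\noindent(I3) For an $R^G$-algebra $B$, the map $B\to(R\otimes_{R^G}B)^G$ is an isomorphism if $B$ is flat over $R^G$ or if $\operatorname{char}k=0$.

\sssec{}\label{sss:proper}
Let $B$ be a commutative $k$-algebra with trivial action. Let $X=\Spec A$ be an affine $B$-scheme of finite type on which $G$ acts over $B$. We will say that $X$ is \emph{$G$-proper over $B$} if $A^G$ is integral over $B$.

By (I1), this property passes to $G$-stable closed subschemes. It also holds for $A=R\otimes_{R^G}B$, where $R$ is finitely generated over $k$ and $B$ is any $R^G$-algebra. Indeed, $A$ is then a quotient of $R\otimes_kB$, whose ring of invariants is $R^G\otimes_kB$.

\ssec{Analytification over an affinoid algebra}

\sssec{}\label{sss:an}
Let $B$ be an affinoid algebra. A $B$-scheme $Z$ of finite type has an analytification $Z^\an\to\Spa B$. It has the following properties; see \cite[Sect.~3]{Hu1}, \cite{Ko} and \cite{Co}.

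\smallskip
\noindent(A1) The lifts to $Z^\an$ of a geometric point $\Spa(K,K^+)\to\Spa B$ are the $K$-points of $Z$ over $B\to K$.

\smallskip
\noindent(A2) The map $Z^\an\to Z$ identifies classical points with closed points, and induces isomorphisms on their completed local rings. Analytification of coherent sheaves is exact.

\smallskip
\noindent(A3) If $Z$ is projective over $B$, then $\Coh(Z)\to\Coh(Z^\an)$ is an equivalence.

\smallskip
Affinoid algebras are excellent \cite{Ki3}. So the normalization of a reduced $Z$ is finite over $Z$, and by (A2), $Z^\an$ is normal if $Z$ is.

\sssec{}\label{sss:balls}
Let $X=\Spec A$ be affine of finite type over $B$, and fix generators $a_1,\dots,a_m$ of $A$ over $B$. For $\lambda\in k^\times$, the \emph{ball}
$$X_\lambda:=\{|a_i|\le|\lambda|\text{ for all }i\}\subset X^\an$$
is an affinoid open subset. The balls exhaust $X^\an$.

\begin{lem}\label{l:intersect}
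Let $M'\subset M$ be finitely generated $A$-modules. The map $M\to\Gamma(X^\an,M^\an)$ is injective, and $M\cap\Gamma(X^\an,M'^{\,\an})=M'$.
\end{lem}

\begin{proof}
The module $M$ embeds into the product of its completions at closed points, so the first assertion follows from (A2). The second is the first one applied to $M/M'$.
\end{proof}

\sssec{}
We will need the non-archimedean Riemann extension theorem, due to L\"utkebohmert \cite{Lu} and Bartenwerfer \cite{Ba}.

\begin{thm}\label{t:Riemann}
Let $U$ be a normal affinoid space and $D\subset U$ a nowhere dense Zariski closed subset. Every analytic function on $U-D$ that is bounded on classical points extends uniquely to $U$.
\end{thm}

\ssec{Surjective morphisms}

\begin{lem}\label{l:top}
A surjective morphism $q:W\to V$ of affinoid rigid spaces is a quotient map of topological spaces.
\end{lem}

\begin{proof}
We recall the argument (cf.\ \cite[Sect.~2]{Sch}). The map $q$ is spectral, and generalizations lift along it \cite[Sect.~1.1]{Hu2}. Let $\Omega\subset V$ be a subset with open preimage. Then $\Omega$ is stable under generalization. Its complement is the image of a closed set, hence is pro-constructible. A pro-constructible set that is stable under specialization is closed.
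\end{proof}

\sssec{}\label{sss:epi}
A surjective morphism $q:S'\to S$ of rigid spaces for which $\CO_S\to q_*\CO_{S'}$ is injective is an epimorphism.

This applies to the analytification of a faithfully flat morphism of $B$-schemes of finite type. Surjectivity follows from (A1). Injectivity follows from (A2), because a function is determined by its images in the completed local rings at classical points.

\section{Moving a point into a bounded set}\label{s:move}

This section proves the estimate on which the rest of the paper depends. Here the absolute value of $k$ may be trivial, and $B$ may be any commutative Banach $k$-algebra.

\ssec{Statement of the estimate}

\sssec{}
Let $X=\Spec A$ be $G$-proper over $B$. Fix generators $a_1,\dots,a_m$ of $A$ over $B$, and generators $e_1,\dots,e_r$ of $k[G]$ over $k$.

Let $K$ be an algebraically closed field with a non-archimedean absolute value extending that of $k$. We call a $k$-algebra homomorphism $x:A\to K$ an \emph{admissible point} if $|b(x)|\le\|b\|$ for all $b\in B$. For such $x$ and for $g\in G(K)$, set
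$$\|x\|:=\max(1,|a_1(x)|,\dots,|a_m(x)|),\qquad\|g\|:=\max(1,|e_1(g)|,\dots,|e_r(g)|).$$

\begin{prop}\label{p:move}
There is an integer $N\ge1$ with the following property. For every $K$ and every admissible $x\in X(K)$, there exists $g\in G(K)$ such that
$$\|gx\|\le N\quad\text{and}\quad\|g\|\le(2\|x\|)^N.$$
\end{prop}

\sssec{}
We will derive this from the following algebraic statement, whose proof is deferred to Sect.~\ref{ss:val}. For discrete valuations and up to a finite extension, it is the semistable reduction principle of invariant theory; see \cite[Lemma 5.3]{Mu}.

\begin{lem}\label{l:val}
Let $K\supset k$ be an algebraically closed field, and $O$ a valuation ring of $K$ containing $k$. Let $x:A\to K$ be a $k$-algebra homomorphism with $x(A^G)\subset O$. Then $gx\in X(O)$ for some $g\in G(K)$.
\end{lem}

\ssec{Proof of Proposition \ref{p:move}}

\sssec{Step 1}
Suppose that no $N$ works. For each $n\ge1$ choose a counterexample $(K_n,x_n)$ for $N=n$. Fix a non-principal ultrafilter on the set of indices; the words ``almost all'' will refer to it. The ultraproduct $\CK$ of the $K_n$ is an algebraically closed field containing $k$, and the $x_n$ define a $k$-algebra homomorphism $x:A\to\CK$.

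Consider the subrings
\begin{align*}
O&:=\{(z_n):\text{ for some }N,\ |z_n|\le N\text{ for almost all }n\},\\
O_1&:=\{(z_n):\text{ for some }N,\ |z_n|\le(2\|x_n\|)^N\text{ for almost all }n\}.
\end{align*}
We have $k\subset O\subset O_1$. For $z\in\CK^\times$, either $z$ or $z^{-1}$ lies in $O$. So both are valuation rings of $\CK$.

Admissibility gives $x(B)\subset O$. Since $O$ is integrally closed and $X$ is $G$-proper, we get $x(A^G)\subset O$. Finally, $x(a_i)\in O_1$ for each $i$, so $x\in X(O_1)$.

\sssec{Step 2}
We claim that $gx\in X(O)$ for some $g\in G(O_1)$.

The maximal ideal $\fm_1$ of $O_1$ is contained in $O$. The field $\kappa:=O_1/\fm_1$ is algebraically closed, and $\ol O:=O/\fm_1$ is a valuation ring of $\kappa$ containing $k$. Apply Lemma \ref{l:val} to the reduction $\ol x\in X(\kappa)$ of $x$. We obtain $\ol g\in G(\kappa)$ with $\ol g\,\ol x\in X(\ol O)$.

The ring $O_1$ is henselian, because its fraction field is algebraically closed. As $G$ is smooth, $\ol g$ lifts to $g\in G(O_1)$. The point $gx\in X(O_1)$ reduces to a point of $X(\ol O)$, and $O$ is the preimage of $\ol O$ in $O_1$. This proves the claim.

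\sssec{Step 3}
Represent the coordinates $e_i(g)$ by sequences. The finitely many equations of $G$ hold for almost all $n$, so these sequences define elements $g_n\in G(K_n)$.

Each $a_i(gx)$ is a finite sum of products $c(g)a'(x)$ with $c\in k[G]$ and $a'\in A$. It is therefore the class of the sequence $a_i(g_nx_n)$. By Step 2, there is an $N$ such that for almost all $n$
$$\|g_nx_n\|\le N\quad\text{and}\quad\|g_n\|\le(2\|x_n\|)^N.$$
Any such $n$ with $n\ge N$ contradicts the choice of $x_n$. \qed

\ssec{Proof of Lemma \ref{l:val}}\label{ss:val}

\sssec{}
We may assume $O\ne K$. Let $\fm$ be the maximal ideal of $O$. The orbit map of $x$ defines a homomorphism
$$\mu:A\otimes_kO\to K[G],\qquad\mu(a\otimes z)(g)=z\cdot a(gx).$$
It is equivariant when $G$ acts trivially on $O$ and by left translations on $K[G]$. Let $R$ be its image.

We have $R^G\subset K[G]^G=K$. By (I1), every element of $R^G$ has a power in $\mu(A^G\otimes_kO)=O$. Hence $R^G=O$.

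It follows that $\fm R\ne R$. Otherwise, since finitely generated ideals of $O$ are principal, some $z\in\fm$ would be invertible in $R$. Its inverse would be invariant, and so would lie in $O$.

\sssec{}
Let $G_j$ be the connected components of $G_K$. The kernels of the maps $R\to K[G_j]$ have zero intersection, so a prime ideal containing $\fm R$ contains one of them. For this $j$, the image $R_j$ of $R$ in the domain $K[G_j]$ satisfies $\fm R_j\ne R_j$.

Let $K'$ be the function field of $G_j$. By Chevalley's extension theorem, $K'$ has a valuation ring $O'\supset R_j$ whose maximal ideal contains $\fm$. Then $O'\cap K=O$. The generic point $g'\in G(K')$ of $G_j$ satisfies $a_i(g'x)\in O'$ for all $i$.

\sssec{}
The expressions $a_i(gx)$ are polynomials in the coordinates of $g$ with coefficients in $K$. So the conditions
$$g\in G,\qquad a_i(gx)\in O\quad(i=1,\dots,m)$$
form a quantifier-free formula in the language of valued fields, with parameters in $K$. We have found a solution in the extension $(K',O')$.

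By Robinson's theorem \cite{Ro}, an algebraically closed field with a non-trivial valuation is existentially closed in every valued field extension. Hence there is a solution $g\in G(K)$. The homomorphisms $gx$ and $x$ agree on $B$, and $x(B)\subset O$. Thus $gx\in X(O)$. \qed

\section{Finite sections}\label{s:finite}

In this section $B$ is an affinoid algebra and $X=\Spec A$ is $G$-proper over $B$.

\ssec{The algebraicity theorem}

\sssec{}
Let $\CF$ be a $G^\an$-equivariant coherent sheaf on $X^\an$, and let $\pr:G^\an\times X^\an\to X^\an$ be the projection. Pullback along the action, followed by the equivariant structure, gives a map
$$\delta:\Gamma(X^\an,\CF)\to\Gamma(G^\an\times X^\an,\pr^*\CF),\qquad\delta(s)(g,x)=g^{-1}s(gx).$$

\sssec{}\label{sss:inj}
The natural map
\begin{equation}\label{e:inj}
k[G]\otimes_k\Gamma(X^\an,\CF)\to\Gamma(G^\an\times X^\an,\pr^*\CF)
\end{equation}
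is injective. Indeed, suppose that $\sum_jc_j\otimes s_j$ maps to zero, with the $c_j$ linearly independent. Since $G$ is geometrically reduced, there are a finite extension $k'/k$ and points $g_i\in G(k')$ for which the square matrix $(c_j(g_i))$ is invertible. Restricting to these points gives $\sum_jc_j(g_i)\otimes s_j=0$ in $k'\otimes_k\Gamma(X^\an,\CF)$. So all $s_j$ vanish.

\sssec{}
We call $s$ \emph{finite} if $\delta(s)$ lies in the image of \eqref{e:inj}, and \emph{invariant} if $\delta(s)=1\otimes s$. Finite sections form a vector space, and equivariant morphisms of sheaves preserve them. If $M$ is a $G$-$A$-module, every element of $M$ is a finite section of $M^\an$. We will prove the converse.

\begin{thm}\label{t:finite}
For every $G$-$A$-module $M$, each finite section of $M^\an$ on $X^\an$ belongs to $M$.
\end{thm}

Before giving the proof we record a consequence.

\begin{cor}\label{c:inv}
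We have $\Gamma(X^\an,M^\an)^G=M^G$. The functor $\Coh^G(X)\to\Coh^{G^\an}(X^\an)$ is fully faithful.
\end{cor}

\begin{proof}
An invariant section is finite, so it lies in $M$. It is invariant in $M$ because \eqref{e:inj} is injective. For the second assertion, apply the first to the module $\Hom_A(M_1,M_2)$, whose formation commutes with analytification.
\end{proof}

\ssec{Functions on a reduced scheme}\label{ss:reduced}

We first treat the case where $A$ is reduced and $M=A$. Let $f$ be a finite analytic function, so that
$$f(gx)=\sum_jc_j(g)f_j(x),\qquad c_j\in k[G],\quad f_j\in\CO(X^\an).$$

\sssec{Step 1: polynomial growth}
Every point $x\in X(\ol k)$ is admissible. Choose $g\in G(\ol k)$ as in Proposition \ref{p:move}, and write
$$f(x)=\sum_jc_j(g^{-1})f_j(gx).$$
The point $gx$ lies in a ball that does not depend on $x$, and the $f_j$ are bounded on this ball. Each $c_j(g^{-1})$ is a fixed polynomial in the $e_i(g)$. Hence there are a constant $c$ and an integer $d\ge0$ such that
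\begin{equation}\label{e:growth}
|f(x)|\le c\,\|x\|^d\quad\text{for all }x\in X(\ol k).
\end{equation}

\sssec{Step 2: extension to a compactification}
Embed $X$ into $\mathbb A^m_B$ by the $a_i$. Let $Z$ be the normalization of the reduced closure of $X$ in $\mathbb P^m_B$; it is projective over $B$. Let $L$ be the pullback of $\CO(1)$ to $Z$, with its sections $t_0,\dots,t_m$, numbered so that $a_i=t_i/t_0$. The zero locus $D$ of $t_0$ is an effective Cartier divisor, and $Z-D=\Spec\widetilde A$ is the normalization of $X$.

The normal space $Z^\an$ is covered by the affinoids
$$U_i:=\{|t_j|\le|t_i|\text{ for all }j\},\qquad i=0,\dots,m.$$
By (A2), $D^\an$ is again a Cartier divisor, so it is nowhere dense in each $U_i$. At the classical points of $U_i-D^\an$ we have $\|x\|=|t_i/t_0|$. Therefore, by \eqref{e:growth}, the function $(t_0/t_i)^df$ is bounded there. By Theorem \ref{t:Riemann} it extends to $U_i$.

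These extensions are compatible on overlaps, because $t_0$ is not a zero divisor. They define a section of $(L^{\otimes d})^\an$ on $Z^\an$ that extends $t_0^df$.

\sssec{Step 3: algebraization}
By (A3), this section is algebraic. Restricting it to $Z-D$, we see that the image of $f$ in $\Gamma(X^\an,\widetilde A^\an)$ lies in $\widetilde A$. Lemma \ref{l:intersect}, applied to the finite $A$-modules $A\subset\widetilde A$, gives $f\in A$.

\ssec{Proof of Theorem \ref{t:finite}}

\sssec{Extensions}\label{sss:ext}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $G$-$A$-modules, and suppose that the theorem holds for $M'$ and $M''$. We claim that it holds for $M$.

Let $s$ be a finite section of $M^\an$. Its image in $M''^{\,\an}$ is finite, hence lies in $M''$. After subtracting an element of $M$, we may assume that $s$ is a section of $M'^{\,\an}$.

Write $\delta(s)=\sum_jc_j\otimes s_j$, with the $c_j$ linearly independent and $s_j\in\Gamma(X^\an,M^\an)$. The image of $\delta(s)$ in $\pr^*M''^{\,\an}$ is zero. By Sect.~\ref{sss:inj}, each $s_j$ has zero image in $M''^{\,\an}$. So $s$ is finite as a section of $M'^{\,\an}$, and therefore $s\in M'$.

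\begin{rem}
The element subtracted above need not be invariant, even when $s$ is. This is the reason for working with all finite sections.
\end{rem}

\sssec{}
We argue by Noetherian induction on $G$-stable closed subsets of $X$. By Sect.~\ref{sss:proper}, we may assume that the theorem is known for all modules whose support is not the whole of $X$.

Since $G$ is smooth, the nilradical $I$ of $A$ is $G$-stable. Filtering $M$ by the $I^jM$ and using Sect.~\ref{sss:ext}, we may assume that $A$ is reduced.

Put $M^\vee:=\Hom_A(M,A)$. The kernel of $M\to M^{\vee\vee}$ is a $G$-$A$-module that vanishes at the generic points of $X$, so the theorem holds for it. The image is a submodule of a dual module, so it is separated by its linear forms. Using Sect.~\ref{sss:ext} once more, we may assume that finitely many elements $\ell_1,\dots,\ell_n\in M^\vee$ define an embedding $M\subset A^n$.

\sssec{}
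Let $s$ be a finite section of $M^\an$. The $\ell_i$ are finite sections of $(M^\vee)^\an$, and the pairing $M^\vee\otimes_AM\to A$ is equivariant. Hence the functions $\ell_i(s)$ are finite. By Sect.~\ref{ss:reduced} they lie in $A$. Thus $s$ belongs to $A^n\cap\Gamma(X^\an,M^\an)$, which equals $M$ by Lemma \ref{l:intersect}. \qed

\section{The universal property of the quotient}\label{s:quot}

We now prove Main Theorem \ref{t:quot intro}, together with its variants.

\ssec{Statement of the result}

\sssec{}
Let $X\to Y$ be a good quotient and $S\to Y^\an$ a morphism of rigid spaces. Assume that this morphism is flat or that $\operatorname{char}k=0$. Denote by
$$\pi:X_S:=X^\an\times_{Y^\an}S\to S$$
the projection.

\begin{thm}\label{t:quot}\hfill

\noindent{\em(a)} For every open $U\subset S$, the map $\CO(U)\to\CO(\pi^{-1}U)^G$ is bijective.

\noindent{\em(b)} The map $\pi$ is surjective, and $S$ carries the quotient topology.

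\noindent{\em(c)} Every $G^\an$-invariant morphism $\phi:X_S\to T$ of rigid spaces has the form $\psi\circ\pi$ for a unique morphism $\psi:S\to T$.
\end{thm}

\ssec{Proof of Theorem \ref{t:quot}}

\sssec{Proof of (a)}\label{sss:a}
Both sides are sheaves in $U$. So it is enough to treat an affinoid $V=\Spa B\subset S$ lying over an affine open subset $\Spec R^G\subset Y$, where $\Spec R\subset X$ is the preimage of this subset.

Set $A:=R\otimes_{R^G}B$. Then $\pi^{-1}V=(\Spec A)^\an$. If $S\to Y^\an$ is flat, then $B$ is flat over $R^G$, as one sees on completed local rings. Hence in both cases $A^G=B$, by (I3). Now apply Corollary \ref{c:inv}.

\sssec{Proof of (b)}\label{sss:b}
Keep this notation. Take $N$ as in Proposition \ref{p:move} for $\Spec A$, choose $\lambda\in k$ with $|\lambda|>N$, and let $W\subset\pi^{-1}V$ be the corresponding ball. By Lemma \ref{l:top}, it suffices to show that $W\to V$ is surjective.

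Consider a geometric point $\Spa(K,K^+)\to V$. By (I2) it lifts to a homomorphism $x:A\to K$. This lift is admissible for the real-valued absolute value of $K$, since $B\to K$ is continuous. After translating $x$ by an element of $G(K)$, we have $|a_i(x)|<|\lambda|$ for all $i$. The elements $a_i(x)/\lambda$ are then topologically nilpotent, so they lie in $K^+$. By (A1), $x$ defines a lift of our geometric point to $W$.

\sssec{}
The proof of (c) rests on the following lemma, to be established in Sect.~\ref{ss:fibers}.

\begin{lem}\label{l:fibers}
The map of sets underlying $\phi$ is constant on the fibers of $\pi$.
\end{lem}

\sssec{Proof of (c)}\label{sss:c}
By (a), (b) and Sect.~\ref{sss:epi}, the morphism $\pi^{-1}U\to U$ is an epimorphism for every open $U\subset S$. So $\psi$ is unique, and it may be constructed locally on $S$.

By Lemma \ref{l:fibers} and (b), the map $\phi$ factors through a continuous map $S\to T$. Hence $S$ is covered by affinoids $V$ such that $\phi(\pi^{-1}V)$ lies in an affinoid open subset $T'\subset T$. For such a $V$, part (a) gives a homomorphism of affinoid algebras
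$$\CO(T')\to\CO(\pi^{-1}V)^G=\CO(V).$$
It is automatically continuous, and so defines a morphism $\psi:V\to T'$. We have $\psi\circ\pi=\phi$ on $\pi^{-1}V$, since both sides have the same effect on $\CO(T')$. \qed

\ssec{Proof of Lemma \ref{l:fibers}}\label{ss:fibers}

\sssec{}
Two points in a fiber of $\pi$ are the projections of a point of $X_S\times_SX_S$. They are therefore represented by two lifts of a single geometric point $\Spa(K,K^+)\to S$.

By (A1), the set $F$ of all such lifts is a fiber of $X(K)\to Y(K)$. Give $F$ the topology defined by the absolute value of $K$. It suffices to show that the map
$$\Phi:F\to T(K,K^+),\qquad x\mapsto\phi\circ x,$$
is constant. Note that it is constant on $G(K)$-orbits.

\sssec{}
We claim that the fibers of $\Phi$ are closed.

Let $x\in F$. Choose a ball $W$ and a rational subset $W'\subset W$ through which $x$ factors, such that $\phi(W')$ lies in an affinoid open subset $T'\subset T$.

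The points of $F$ that factor through $W$ are those with $a_i/\lambda\in K^+$ for all $i$. They form an open set, because $K^+$ is open in $K$. On this set, elements of $\CO(W)$ define continuous $K$-valued functions, being uniform limits of polynomials.

The set $\Omega$ of points that factor through $W'$ is cut out by finitely many conditions $h_0\ne0$, $h_i/h_0\in K^+$, with $h_i\in\CO(W)$. So $\Omega$ is an open neighborhood of $x$. Elements of $\CO(W')$ define continuous functions on $\Omega$, being uniform limits of elements of $\CO(W)[1/h_0]$.

For $x'\in\Omega$, the point $\Phi(x')$ is determined by the values at $x'$ of the continuous functions $\phi^*u$, $u\in\CO(T')$. Hence every fiber of $\Phi$ meets $\Omega$ in a relatively closed set. This proves the claim.

\sssec{}
Over an algebraically closed field with a non-trivial absolute value, a constructible set is dense in its Zariski closure for the topology of the absolute value. So $\Phi$ is constant on the Zariski closure of each orbit in $F$. By (I2), any two of these closures meet. \qed

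\ssec{Berkovich spaces}

\sssec{}
In this subsection the absolute value of $k$ may be trivial. We write $X^\Ber$ for the Berkovich analytification \cite{Be}. Recall that an analytic space is \emph{good} if each of its points has an affinoid neighborhood, not necessarily strictly affinoid.

\begin{thm}\label{t:Ber}
Let $\pi:X\to Y$ be a good quotient, and let $U\subset Y^\Ber$ be open. Then $\CO(U)=\CO(\pi^{-1}U)^G$. Every invariant morphism $\phi$ from $\pi^{-1}U$ to a good $k$-analytic space $T$ factors uniquely through $U$.
\end{thm}

\sssec{Proof of Theorem \ref{t:Ber}, Step 1}
We may assume $X=\Spec R$. For the first assertion it suffices to prove that $B=\CO(\pi^{-1}V)^G$ for every affinoid domain $V=\mathcal M(B)\subset Y^\Ber$.

Choose a field of generalized Laurent series $k'=k_{r_1,\dots,r_n}$, as in \cite[Sect.~2.1]{Be}, which is non-trivially valued and makes $B':=B\widehat\otimes_kk'$ strictly affinoid. Taking the constant term is a bounded $k$-linear retraction $\epsilon:k'\to k$.

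The algebra $B'$ is flat over $R^G\otimes_kk'$. So the argument of Sect.~\ref{sss:a} gives $B'=\CO(\pi^{-1}V_{k'})^G$. In particular, $B\to\CO(\pi^{-1}V)$ is injective. An invariant function $f$ on $\pi^{-1}V$ becomes $\pi^*b'$ over $k'$, for some $b'\in B'$. Applying $\mathrm{id}\widehat\otimes\epsilon$ on every ball, we get $f=\pi^*b$ with $b=(\mathrm{id}\widehat\otimes\epsilon)(b')\in B$.

\sssec{Proof of Theorem \ref{t:Ber}, Step 2}
Proposition \ref{p:move} applies to $R\otimes_{R^G}B$. As in Sect.~\ref{sss:b}, some ball in $\pi^{-1}V$ surjects onto $V$. Both spaces are compact Hausdorff, so $\pi$ is a topological quotient map.

Two points in a fiber of $\pi$ are represented by points of a fiber $F$ of $X(K)\to Y(K)$, with $K$ complete, algebraically closed and non-trivially valued. The map $F\to X^\Ber$ is continuous, and analytic functions pull back to continuous $K$-valued functions. Since $T$ is good, it follows that the fibers of $F\to T(K)$ are closed. As in Sect.~\ref{ss:fibers}, this map is constant. Thus $\phi$ factors through a continuous map $U\to T$.

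\sssec{Proof of Theorem \ref{t:Ber}, Step 3}
Every point of $U$ now has an affinoid neighborhood $V=\mathcal M(B)$ such that $\phi(\pi^{-1}V)$ lies in an affinoid domain $T'\subset T$. Step 1 gives a homomorphism $\CO(T')\to B$, and we must check that it is bounded.

Consider the corresponding map $\CO(T'_{k'})\to B'$ over $k'$. Its composition with pullback to any ball is continuous, and these pullbacks are jointly injective on $B'$. So it is bounded, by the closed graph theorem. Our homomorphism is obtained from it by restricting to $\CO(T')$ and applying $\mathrm{id}\widehat\otimes\epsilon$; hence it is bounded too.

We obtain a factorization $V\to T'$. Factorizations are unique, because $\pi$ is surjective and $\pi^*$ is injective on functions. They therefore glue over the interiors of the sets $V$. \qed

\section{Moduli spaces}\label{s:moduli}

Theorem \ref{t:quot} will now be restated in terms of moduli problems.

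\ssec{Stacks that are locally reductive quotients}

\sssec{}
Let $\CY$ be an algebraic stack and $f:\CY\to Y$ a morphism to a scheme of finite type over $k$. We assume that $Y$ has an \'etale covering by affine schemes $Y_i$ such that
$$\CY\times_YY_i\simeq[X_i/G_i]\quad\text{over }Y_i,$$
where $G_i$ is reductive and $\pi_i:X_i\to Y_i$ is a good quotient by $G_i$.

This holds for the stack attached to any good quotient of finite type. By the local structure theorem of Alper, Hall and Rydh \cite{AHR}, it also holds whenever $\CY$ is of finite type with affine diagonal and the scheme $Y$ is its good moduli space.

\sssec{}
For an affinoid algebra $B$, let $\mathsf F(B)$ be the set of isomorphism classes in $\CY(\Spec B)$. For a rigid space $T$, put $T(B):=\Hom(\Spa B,T)$. The morphism $f$ defines a natural transformation $\mathsf F\to Y^\an$ of functors on affinoid algebras.

\begin{thm}\label{t:stack}
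For every rigid space $T$, each natural transformation $\tau:\mathsf F\to T$ factors through a unique morphism $\psi:Y^\an\to T$.
\end{thm}

The proof is given in Sect.~\ref{ss:stack proof}. We first deduce Main Theorem \ref{t:moduli intro}.

\sssec{}
Let $Z$ be a smooth polarized projective variety over $k$. Consider Gieseker semistable objects with a fixed Hilbert polynomial $P$, of one of three kinds: coherent sheaves, Higgs sheaves, or coherent sheaves with an integrable connection. Their stack has the form $[R/GL_n]$, and their moduli space $M$ is a good quotient of $R$; see \cite{Si} in characteristic zero and \cite{La1,La2} in general.

An \emph{analytic family} over a rigid space $S$ is an $S$-flat coherent sheaf on $Z^\an\times S$, with a relative structure of the chosen kind, whose fibers at classical points are semistable with Hilbert polynomial $P$.

\begin{cor}\label{c:moduli}
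The space $M^\an$ corepresents the functor that sends a rigid space $S$ to the set of isomorphism classes of analytic families over $S$.
\end{cor}

\begin{proof}
Morphisms to a rigid space glue along open coverings, so we may restrict the functor to affinoids $S=\Spa B$. By Theorem \ref{t:stack}, it remains to see that analytic families over $\Spa B$ are the same as algebraic families over $\Spec B$.

By (A3), coherent sheaves on $Z^\an\times S$ and linear maps between them are algebraic. This covers Higgs fields. It also covers connections, which are linear splittings of the sequence of first jets. Flatness and integrability can be checked on completed local rings, by (A2). Finally, the locus of $\Spec B$ where the fiber is semistable with Hilbert polynomial $P$ is open. If it contains all closed points, it is all of $\Spec B$.
\end{proof}

\ssec{Proof of Theorem \ref{t:stack}}\label{ss:stack proof}

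\sssec{}
By a \emph{test scheme} we mean an affine scheme $Z$ of finite type over some affinoid algebra. Morphisms $\Spa B\to Z^\an$ are the same as $k$-morphisms $\Spec B\to Z$. Hence $\tau$ attaches to each $\xi\in\CY(Z)$ a morphism $\tau(\xi):Z^\an\to T$, naturally in $Z$.

Let $\xi_i\in\CY(X_i)$ be the tautological object. Its two pullbacks to $G_i\times X_i$ are isomorphic, so $\tau(\xi_i)$ is invariant. By Theorem \ref{t:quot}, we have $\tau(\xi_i)=\psi_i\circ\pi_i^\an$ for a unique $\psi_i:Y_i^\an\to T$.

\sssec{}
Let $Z$ be a test scheme, let $\xi\in\CY(Z)$, and let $\eta:Z\to Y_i$ be a lift of $f(\xi)$. We claim that
\begin{equation}\label{e:compat}
\tau(\xi)=\psi_i\circ\eta^\an.
\end{equation}
The pair $(\xi,\eta)$ is a map $Z\to[X_i/G_i]$. Let $Z'\to Z$ be the corresponding $G_i$-torsor, which is again a test scheme. On $Z'$ the object $\xi$ becomes a pullback of $\xi_i$, so \eqref{e:compat} holds there. By Sect.~\ref{sss:epi}, $Z'^{\,\an}\to Z^\an$ is an epimorphism. The claim follows.

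\sssec{}
Let $Y'\subset Y_i\times_YY_j$ be an affine open subset, and put $Z:=X_i\times_{Y_i}Y'$. Apply \eqref{e:compat} to the pullback of $\xi_i$ and to the two maps $Z\to Y_i$ and $Z\to Y_j$. We find that $\psi_i$ and $\psi_j$ have the same pullback to $Z^\an$. By Theorem \ref{t:quot}, $Z^\an\to Y'^{\,\an}$ is an epimorphism, so they agree on $Y'^{\,\an}$.

Rigid spaces are sheaves for the \'etale topology. Therefore the $\psi_i$ descend to a morphism $\psi:Y^\an\to T$.

\sssec{}
Let $\xi\in\CY(\Spec B)$. The affine open subsets of the schemes $\Spec B\times_YY_i$ are test schemes, and their analytifications form an \'etale covering of $\Spa B$. So \eqref{e:compat} gives $\tau(\xi)=\psi\circ f(\xi)^\an$. Conversely, any $\psi$ with this property restricts to $\psi_i$ on $Y_i^\an$, which proves uniqueness. \qed

\section{Equivariant sheaves in characteristic zero}\label{s:GAGA}

In this section $\operatorname{char}k=0$, the algebra $B$ is affinoid, and $X=\Spec A$ is $G$-proper over $B$. The residue characteristic is arbitrary.

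\ssec{Statement of the result}

\begin{thm}\label{t:GAGA}
The functor $\Coh^G(X)\to\Coh^{G^\an}(X^\an)$ is an equivalence.
\end{thm}

\sssec{}
We will prove the following in Sect.~\ref{ss:gen}.

\begin{prop}\label{p:gen}
For every $\CF\in\Coh^{G^\an}(X^\an)$, there are a finite-dimensional algebraic representation $H$ of $G$ and an equivariant surjection $H\otimes_k\CO_{X^\an}\to\CF$.
\end{prop}

\sssec{}
This implies Theorem \ref{t:GAGA}. Applying the proposition twice, we write $\CF$ as the cokernel of an equivariant map $H'\otimes\CO_{X^\an}\to H\otimes\CO_{X^\an}$. By Corollary \ref{c:inv}, this map is algebraic, and hence so is $\CF$. Full faithfulness is part of the same corollary.

\ssec{Integration over $G^\an$}

\sssec{}
Let $\int:k[G]\to k$ be the Reynolds operator, i.e., the bi-invariant functional with $\int1=1$. The algebra $\CO(G^\an)$ is the inverse limit of the Banach algebras $\CO(G_\lambda)$ of balls. It is a Fr\'echet space in which $k[G]$ is dense.

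\begin{lem}\label{l:int}\hfill

\noindent{\em(a)} The functional $\int$ extends continuously to $\CO(G^\an)$.

\noindent{\em(b)} If $u\in\CO(G^\an)$ satisfies $\int hu=0$ for all $h\in k[G]$, then $u=0$.
\end{lem}

\begin{proof}
(a) Continuity may be checked after a finite extension of $k$. We may thus assume that every component of $G$ has a rational point. Then $\int$ is an average of translates of the Reynolds operator of the identity component, so we may assume that $G$ is connected.

Let $d=\dim G$, and let $\fg$ be the Lie algebra of left-invariant vector fields. A bi-invariant volume form identifies $H^d_{\mathrm{dR}}(G)$ with $k[G]/\fg\,k[G]$. By complete reducibility, $1$ is a basis of this space.

By Kiehl's theorem \cite{Ki2}, the algebraic and analytic de Rham cohomologies of a smooth $k$-variety agree. Since $G^\an$ is quasi-Stein, the latter is computed by global forms \cite{Ki1}. Hence
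$$\CO(G^\an)=k\oplus\fg\,\CO(G^\an).$$
The continuous surjection $k\oplus(\fg\otimes\CO(G^\an))\to\CO(G^\an)$ is open, by the open mapping theorem. So the projection $\CO(G^\an)\to k$ is continuous. It extends $\int$.

\smallskip
(b) The functions $u$ in question form a closed ideal $J$, by (a) and density. Its formation commutes with finite extensions $k'/k$, and $J\otimes_kk'$ is stable under translation by $G(k')$.

Suppose that $J\ne0$. Since $G^\an$ is reduced, $J$ then has no common zero among classical points. So it generates the unit ideal in each $\CO(G_\lambda)$, and therefore has dense image there. Thus $J$ is dense in $\CO(G^\an)$, and $1\in J$. This contradicts $\int1=1$.
\end{proof}

\sssec{}\label{sss:param}
We also need integrals with parameters. For an affinoid space $S$ and a coherent sheaf $\CE$ on it, we have
$$\Gamma(G^\an\times S,\pr^*\CE)=\varprojlim_\lambda\ \CO(G_\lambda)\widehat\otimes_k\CE(S).$$
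By Lemma \ref{l:int}(a), $\int$ extends to $\CO(G_\lambda)$ for some $\lambda$. So it defines a continuous $\CO(S)$-linear map from this space to $\CE(S)$. The construction is functorial in $(S,\CE)$, and therefore extends to any rigid space $S$.

For a morphism $\gamma:S\to G^\an$ and a section $u$ of $\pr^*\CE$, we have
\begin{equation}\label{e:invariance}
\int u(g\gamma)\,dg=\int u(g)\,dg.
\end{equation}
Indeed, for $S$ affinoid both sides are continuous in $u$, and they agree on the dense subspace $k[G]\otimes_k\CE(S)$.

\ssec{Proof of Proposition \ref{p:gen}}\label{ss:gen}

\sssec{Step 1}
For $s\in\Gamma(X^\an,\CF)$ and $h\in k[G]$, define a section of $\CF$ by
$$s_h(x):=\int h(g)\,g^{-1}s(gx)\,dg.$$
Formula \eqref{e:invariance}, with parameter space $G^\an\times X^\an$, gives
$$\gamma^{-1}s_h(\gamma x)=\int h(g\gamma^{-1})\,g^{-1}s(gx)\,dg.$$
So for every finite-dimensional subspace $H\subset k[G]$ stable under right translations, the assignment $h\mapsto s_h$ defines an equivariant map $H\otimes\CO_{X^\an}\to\CF$. Every $h$ lies in such an $H$.

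\sssec{Step 2}
We claim that if $s_h=0$ for all $h$, then $s=0$.

Let $x$ be a classical point and $n\ge1$. The space $E:=\CF_x/\fm_x^n\CF_x$ is finite-dimensional over $k$, and $\delta(s)$ defines an element of $\CO(G^\an)\otimes_kE$. By Lemma \ref{l:int}(b), all its coordinates vanish. Evaluating at $1\in G$, we see that $s$ has zero image in $E$. As $x$ and $n$ are arbitrary, $s=0$.

\sssec{Step 3}
Let $\CF'\subset\CF$ be the subsheaf generated by all the sections $s_h$. By Step 1, it is a filtered union of equivariant coherent subsheaves. This union stabilizes on each affinoid, so $\CF'$ is coherent and equivariant.

Step 2, applied to $\CF/\CF'$, shows that every global section of $\CF$ lies in $\CF'$. The space $X^\an$ is quasi-Stein, so $\CF$ is generated by its global sections \cite{Ki1}. Hence $\CF'=\CF$.

\sssec{Step 4}
By Proposition \ref{p:move}, there is a ball $W\subset X^\an$ that meets every $G(\ol k)$-orbit in $X(\ol k)$. Finitely many sections $s_h$ generate $\CF$ on $W$. Taking the direct sum of the corresponding maps from Step 1, we obtain an equivariant map $H\otimes\CO_{X^\an}\to\CF$ that is surjective on $W$.

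The $\ol k$-points of the support of its cokernel form a $G(\ol k)$-stable set disjoint from $W$. This set is empty, so the cokernel is zero. \qed

\begin{thebibliography}{AHR}

\bibitem[AY]{AY} T.~Abe and H.~Yu, \emph{A Lefschetz fixed-point formula for moduli of isocrystals}, arXiv:2612.37293.

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[Ba]{Ba} W.~Bartenwerfer, \emph{Der erste Riemannsche Hebbarkeitssatz im nichtarchimedischen Fall}, J. Reine Angew. Math. 286/287 (1976).

\bibitem[Be]{Be} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[Bu]{Bu} J.-F.~Burnol, \emph{Remarques sur la stabilit\'e en arithm\'etique}, Internat. Math. Res. Notices (1992).

\bibitem[Co]{Co} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier 56 (2006).

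\bibitem[GZB]{GZB} A.~Geraschenko and D.~Zureick-Brown, \emph{Formal GAGA for good moduli spaces}, Algebr. Geom. 2 (2015).

\bibitem[Ha]{Ha} W.~Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. 102 (1975).

\bibitem[Hu1]{Hu1} R.~Huber, \emph{A generalization of formal schemes and rigid analytic varieties}, Math. Z. 217 (1994).

\bibitem[Hu2]{Hu2} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[KN]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Ki1]{Ki1} R.~Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967).

\bibitem[Ki2]{Ki2} R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES 33 (1967).

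\bibitem[Ki3]{Ki3} R.~Kiehl, \emph{Ausgezeichnete Ringe in der nichtarchimedischen analytischen Geometrie}, J. Reine Angew. Math. 234 (1969).

\bibitem[Ko]{Ko} U.~K\"opf, \emph{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schr. Math. Inst. Univ. M\"unster (2) 7 (1974).

\bibitem[La1]{La1} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).

\bibitem[La2]{La2} A.~Langer, \emph{Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. 19 (2014).

\bibitem[Lu]{Lu} W.~L\"utkebohmert, \emph{Der Satz von Remmert--Stein in der nichtarchimedischen Funktionentheorie}, Math. Z. 139 (1974).

\bibitem[Mac]{Mac} M.~Maculan, \emph{Diophantine applications of geometric invariant theory}, M\'em. Soc. Math. Fr. 152 (2017).

\bibitem[Mu]{Mu} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

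\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Ne]{Ne} A.~Neeman, \emph{Analytic questions in geometric invariant theory}, in Contemp. Math. 88, AMS, 1989.

\bibitem[Ro]{Ro} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[Sch]{Sch} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Si]{Si} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).

\bibitem[Sn]{Sn} D.~Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982).

\end{thebibliography}

\end{document}
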